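\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\numberwithin{equation}{section}
\newt{}heorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\shD}{\mathscr{D}}
\newcommand{\shN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ta}{\widetilde{\alpha}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Minimal exponents and multiplicities]{Minimal exponents and multiplicities of local complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

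\begin{abstract}
We show that the minimal exponent of a singular local complete intersection is at most the number given by the formula for cones, with the degrees replaced by ratios of mixed multiplicities. This gives optimal multiplicity bounds for higher Du Bois and higher rational complete intersection singularities.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex variety of dimension $n$, and let $Z\subset X$ be a local complete intersection closed subscheme of pure codimension $r\geq 1$. Each point $P\in Z$ has a minimal exponent $\ta_P(Z)$, defined by Saito for $r=1$ and by Chen, Dirks, Musta\c{t}\u{a} and Olano \cite{CDMO} in general. It refines the log canonical threshold, which equals $\min\{\ta_P(Z),r\}$. By \cite{MP3}, \cite{CDMO} and \cite{CDM1}, for every integer $k\geq 0$ one also has
\begin{equation}\label{eq:classes}
\begin{aligned}
Z\text{ is $k$-Du Bois at }P&\iff \ta_P(Z)\geq r+k,\\
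Z\text{ is $k$-rational at }P&\iff \ta_P(Z)>r+k.
\end{aligned}
\end{equation}

At a singular point of a hypersurface, the minimal exponent is at most $n/\mult_P(Z)$; see \cite[Theorem E]{MP2}. This paper solves the corresponding problem in arbitrary codimension, which to our knowledge was open. The upper bounds in \cite{CDMO} and \cite{CDM2} involve the orders, or weighted orders, of the individual equations, and \cite{Lee} treats semi-quasihomogeneous and nondegenerate complete intersections. For $r\geq 2$, however, the orders do not bound the multiplicity, because the initial forms of the equations need not form a regular sequence.

We use the following substitutes for the orders. Let $f_1,\ldots,f_r$ be general linear combinations of generators of the ideal of $Z$ at $P$. Put $e_0=1$ and
\[
e_i=\mult_P V(f_1,\ldots,f_i),\qquad d_i=\frac{e_i}{e_{i-1}}\qquad\text{for } 1\leq i\leq r.
\]
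The $d_i$ are rational numbers with $1\leq d_1\leq\cdots\leq d_r$, and their product is $\mult_P(Z)$.

\begin{introthm}\label{thm:main}
If $P$ is a singular point of $Z$, then
\[
\ta_P(Z)\leq\min_{1\leq i\leq r}\left\{i+\frac{n-d_1-\cdots-d_i}{d_i}\right\}.
\]
\end{introthm}

Equality holds for the cone over a general complete intersection of any degrees $\geq 2$. In that case the $d_i$ are the degrees, and the right-hand side is the formula of Chen, Dirks and Musta\c{t}\u{a} \cite{CDM2}. In general, if the ideal of $Z$ has generators of orders $a_1\leq\cdots\leq a_r$, then $d_i\geq a_i$, so the theorem improves the unweighted bound by orders. For example, let $n\geq 3$ and take the equations $x_1x_2+g_1$ and $x_1x_3+g_2$, with $g_1,g_2$ general forms of degree $N\geq 3$. The orders give the bound $n/2$. The multiplicity is $N+2$, and Theorem~\ref{thm:main} gives $1+2(n-2)/(N+2)$.

A first consequence is the direct generalization of the inequality for hypersurfaces.

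\begin{introcor}\label{cor:mult}
If $Z$ is singular and Du Bois at $P$, then
\[
\mult_P(Z)\leq\left(\frac{n}{\ta_P(Z)}\right)^{r}.
\]
Equality holds if and only if $m=n/\ta_P(Z)$ is an integer and the tangent cone of $Z$ at $P$ is a complete intersection of $r$ forms of degree $m$.
\end{introcor}

The ideals $(x_1^2,x_2^N)$ show that the Du Bois hypothesis cannot be dropped. For the two classes in (\ref{eq:classes}) we obtain the following bounds. The second part uses an integrality property that is not visible in the statement of Theorem~\ref{thm:main}.

\begin{introthm}\label{thm:higher}
Let $P$ be a singular point of $Z$ and let $k\geq 0$ be an integer.
\begin{enumerate}
\item If $Z$ is $k$-Du Bois at $P$, then
\[
d_1+\cdots+d_r+kd_r\leq n\quad\text{and}\quad\mult_P(Z)\leq 2^{\dim Z-2k}.
\]
\item If $Z$ is $k$-rational at $P$, then
\[
d_1+\cdots+d_r+kd_r\leq n-1\quad\text{and}\quad\mult_P(Z)\leq 2^{\dim Z-2k-1}.
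\]
\end{enumerate}
\end{introthm}

For the cones above, the inequalities on the left characterize the two classes. The inequalities on the right are attained, whenever the exponent is positive, by the intersection of that many general quadric cones. The case $k=0$ of the last bound is a conjecture of Watanabe, which Shibata \cite{Shibata} proved in dimension at most $32$. For bounds by binomial coefficients, which need no complete intersection hypothesis, see Huneke and Watanabe \cite{HW}.

The proofs compare two estimates for the $\delta$-invariant of a curve section of $V(f_1,\ldots,f_c)$, for a suitable $c<r$. The upper estimate comes from the minimal exponent. Its behavior under restriction gives a uniform bound for oscillatory integrals, and hence for the H\"older norms of the images of small bump functions under $(f_1,\ldots,f_r)$. The lower estimate, Proposition~\ref{prop:curve}, is proved in positive characteristic. There the use of initial terms and a separating hyperplane comes from de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM}. The lexicographic order and the ratios $e_i/e_{i-1}$ are used as in the work of Demailly and Pham \cite{DP}. The idea of bounding multiplicities through Frobenius powers of parameter ideals is due to Huneke, Musta\c{t}\u{a}, Takagi and Watanabe \cite{HMTW}.

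\section{Background and preliminary results}

\subsection{Minimal exponents and mixed multiplicities}
Let $G$ be a nonzero regular function on a smooth variety, vanishing at a point $w$. Write its Bernstein--Sato polynomial at $w$ as $(s+1)\widetilde b(s)$. The roots of $\widetilde b$ are negative rational numbers, and $\ta_w(G)$ is the negative of the largest one, with $\ta_w(G)=\infty$ if $\widetilde b=1$. We use four facts.

\begin{itemize}
\item[(M1)] If $W$ is a smooth subvariety through $w$ and $G|_W\neq 0$, then $\ta_w(G|_W)\leq\ta_w(G)$. This is \cite[Theorem E]{MP2}; it goes back to the restriction theorem for Hodge ideals in \cite{MP1}.
\item[(M2)] For functions in separate variables, $\ta_{(w,w')}(G\oplus G')=\ta_w(G)+\ta_{w'}(G')$; see \cite{Saito} and \cite{MSS}.
\item[(M3)] If $f_1,\ldots,f_r$ define $Z$ near $P$, then $\sum_i y_if_i$ has minimal exponent at least $\ta_P(Z)$ at every point $(P,y)\in X\times\CC^r$ with $y\neq 0$; see \cite[Theorem 1.1]{CDMO}.
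\item[(M4)] We have $\lct_P(X,Z)=\min\{\ta_P(Z),r\}$; see \cite{CDMO}.
\end{itemize}

We fix algebraic local coordinates $x=(x_1,\ldots,x_n)$ at $P$ and use them to identify an analytic neighborhood of $P$ with a neighborhood of $0\in\CC^n$. The numbers $e_i$ are the mixed multiplicities of the ideal of $Z$ and the maximal ideal on a general linear subspace of dimension $r$; see \cite{Teissier}. The inequalities $d_i\leq d_{i+1}$ are therefore those of Teissier and Rees--Sharp \cite{RS}.

Note that $d_1$ is the order of the ideal of $Z$ at $P$. Suppose more generally that this ideal has generators of orders $a_1\leq\cdots\leq a_r$. Modulo $f_1,\ldots,f_{i-1}$ it is generated by the last $r-i+1$ of them, which gives $e_i\geq a_ie_{i-1}$, as stated in the Introduction.

\subsection{Oscillatory integrals}
The relation between Bernstein--Sato polynomials and the asymptotics of integrals is classical; see \cite{Malgrange} and \cite{Barlet}. We include a proof of the version we need. All integrals are with respect to Lebesgue measure in local coordinates, and $\lambda\geq 1$ is a real parameter.

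\begin{lemma}\label{lem:decay}
If $0<\beta<\ta_w(G)$, then $w$ has a neighborhood $U$ such that
\[
\int\varphi\,e^{i\lambda\re G}=O(\lambda^{-2\beta})\quad\text{for every }\varphi\in C_c^\infty(U).
\]
\end{lemma}

\begin{proof}
Start with an equation $(s+1)\widetilde b(s)G^s=A(s)G^{s+1}$ near $w$, with $A(s)\in\shD[s]$. Since $A(-1)$ annihilates $1$, we can write $A(s)=(s+1)A_0(s)+\sum_jA_j\partial_j$. Hence
\begin{equation}\label{eq:reduced}
\widetilde b(s)G^s=\Big(A_0(s)G+\sum_jA_j\cdot(\partial_jG)\Big)G^s.
\end{equation}
Let $\tau$ be a complex variable and put $\vartheta=\tau\partial_\tau$. The $\shO$-linear map that sends $\tau^je^{\tau G}$ to $s(s-1)\cdots(s-j+1)G^{s-j}$ is injective and $\shD$-linear, and it turns $\vartheta$ into $s$. It thus identifies $\shN=\shD[\vartheta]e^{\tau G}$ with $\shD[s]G^s$.

We have $Ge^{\tau G}=\tau^{-1}\vartheta e^{\tau G}$ and $(\partial_jG)e^{\tau G}=\tau^{-1}\partial_je^{\tau G}$, so (\ref{eq:reduced}) gives $\widetilde b(\vartheta)\shN\subseteq\tau^{-1}\shN$. By iteration, for every $K\geq 1$,
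\[
b_K(\vartheta)\shN\subseteq\tau^{-K}\shN,\qquad\text{where }b_K(s)=\prod_{j=0}^{K-1}\widetilde b(s+j).
\]
By Kashiwara \cite{Kashiwara}, $\shD[s]G^s$ is coherent over $\shD$. We may therefore choose $U$ and $q$ so that (\ref{eq:reduced}) holds on $U$ and $\shN=\sum_{j\leq q}\shD\,\vartheta^je^{\tau G}$ on $U$.

For sections $m,m'$ of $\shN$, set
\[
\langle m,m'\rangle(\tau)=\int\varphi\cdot m(\,\cdot\,,\tau)\,\overline{m'(\,\cdot\,,-\tau)}.
\]
Holomorphic differential operators commute with antiholomorphic functions, so integration by parts moves all the operators onto $\varphi$. As $e^{\tau G-\overline{\tau G}}$ has modulus one, we get $\langle m,m'\rangle=O(|\tau|^{2q})$ for $|\tau|\geq 1$. Moreover, $\vartheta$ and $\overline\vartheta$ act on this pairing through its first and second argument, respectively. Thus every element of the ideal $\big(b_K(\vartheta),b_K(\overline\vartheta)\big)\subseteq\CC[\vartheta,\overline\vartheta]$ sends $E=\langle e^{\tau G},e^{\tau G}\rangle$ to a function which is $O(|\tau|^{2q-K})$.

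By the Nullstellensatz, this ideal contains a product of factors $\vartheta+\overline\vartheta+a$ with real $a>2\beta$. Take $K\geq 2q+2\beta$ and restrict to the ray $\tau=i\lambda/2$. There $E$ is the integral in the statement, and $\vartheta+\overline\vartheta=\lambda\partial_\lambda$. It remains to note that if $a>2\beta$ and $(\lambda\partial_\lambda+a)h=O(\lambda^{-2\beta})$, then $h=O(\lambda^{-2\beta})$.
\end{proof}

Applying (M1) and (M2) to high moments makes the estimate uniform in families.

\begin{lemma}\label{lem:uniform}
Let $G(w,\xi)$ be a regular function on $W\times\CC^l$, with $W$ smooth. Suppose that $G(\,\cdot\,,0)$ is nonzero, vanishes on a compact subset $T$ of a coordinate chart, and has minimal exponent at least $\alpha$ at every point of $T$. If $0<\beta<\alpha$, then there are a neighborhood $U$ of $T$ and $\varepsilon>0$ such that
\[
\sup_{|\xi|\leq\varepsilon}\left|\int\varphi(w)\,e^{i\lambda\re G(w,\xi)}\,dw\right|=O(\lambda^{-2\beta})\quad\text{for every }\varphi\in C_c^\infty(U).
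\]
\end{lemma}

\begin{proof}
Denote the integral by $\Phi(\lambda,\xi)$. Choose $\beta'\in(\beta,\alpha)$ and a positive integer $M$ with $2M\beta'-l\geq 2\beta(M+l)$. By (M2) and (M1), the function
\[
H(w_1,\ldots,w_{2M},\xi)=\sum_{j=1}^{2M}(-1)^jG(w_j,\xi)
\]
has minimal exponent at least $2M\alpha$ at every point of $T^{2M}\times\{0\}$. We apply Lemma~\ref{lem:decay} to $H$, using a partition of unity. For suitable $U$ and $\varepsilon$, this gives
\[
\int_{|\xi|\leq 2\varepsilon}|\Phi(\lambda,\xi)|^{2M}\,d\xi=O(\lambda^{-4M\beta'}).
\]
On the ball $|\xi|\leq 2\varepsilon$, the function $\Phi$ is bounded and its gradient in $\xi$ is $O(\lambda)$. Hence if $|\xi_0|\leq\varepsilon$ and $|\Phi(\lambda,\xi_0)|=a$, then $|\Phi|\geq a/2$ on a ball around $\xi_0$ whose radius is a fixed small multiple of $a/\lambda$. It follows that $a^{2M+2l}=O(\lambda^{2l-4M\beta'})$ uniformly in $\xi_0$, which proves the lemma.
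\end{proof}

\subsection{Images of small bump functions}
Let $f=(f_1,\ldots,f_r)$ define $Z$ near $P$, and let $\chi\in C_c^\infty(\CC^n)$ be nonnegative. For small $\rho>0$ we put $\chi_\rho(x)=\chi(x/\rho)$ and consider the measure $\mu_\rho=f_*(\chi_\rho\,dx)$ on $\CC^r$.

\begin{proposition}\label{prop:density}
Suppose that $r<\beta<\min\{\ta_P(Z),n\}$ and $2\beta\notin\ZZ$. For all small $\rho$, the measure $\mu_\rho$ has a continuous density $h_\rho$. If the support of $\chi_\rho$ does not meet $Z$, then
\[
h_\rho(t)\leq A\,|t|^{2(\beta-r)}\quad\text{for all }t\in\CC^r,
\]
with a constant $A$ independent of $\rho$.
\end{proposition}

\begin{proof}
Choose a dyadic partition of unity $\psi_0(y)+\sum_{j\geq 1}\psi(2^{-j}y)=1$, with $\psi_0\in C_c^\infty(\CC^r)$ and $\psi\in C_c^\infty(\CC^r\smallsetminus\{0\})$. The Littlewood--Paley piece of $\mu_\rho$ at frequency $\lambda=2^j$ is a constant multiple of $\lambda^{2r}S_{\lambda,\rho}(t)$, where
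\[
S_{\lambda,\rho}(t)=\iint\psi(y)\,\chi_\rho(x)\,e^{i\lambda\re\left(y\cdot(f(x)-t)\right)}\,dx\,dy.
\]
We claim that $S_{\lambda,\rho}(t)=O(\lambda^{-2\beta})$, uniformly in $t$ and in small $\rho$.

By (M3), Lemma~\ref{lem:uniform} applies to the phase $y\cdot(f(x)-t)+\xi\cdot x$, with parameters $(\xi,t)$ and $T=\{P\}\times\operatorname{Supp}\psi$. We obtain $\varepsilon>0$ and a test function $\varphi(x)$, equal to $1$ near $P$, such that
\begin{equation}\label{eq:twisted}
\iint\psi(y)\,\varphi(x)\,e^{i\lambda\re\left(y\cdot(f(x)-t)+\xi\cdot x\right)}\,dx\,dy=O(\lambda^{-2\beta})
\end{equation}
uniformly for $|\xi|,|t|\leq\varepsilon$. Take $\rho$ so small that $\varphi=1$ and $|f|\leq\varepsilon/2$ on the support of $\chi_\rho$.

If $|t|>\varepsilon$, the claim follows by integrating first in $y$, since the Fourier transform of $\psi$ decays rapidly. If $\rho\leq\lambda^{-\beta/n}$, it follows from the trivial bound $O(\rho^{2n})$. In the remaining case, write $\chi(x)=\int\check\chi(\zeta)e^{i\re(\zeta\cdot x)}\,d\zeta$, with $\check\chi$ rapidly decreasing. Then $S_{\lambda,\rho}(t)$ is the integral against $\check\chi(\zeta)\,d\zeta$ of the left-hand side of (\ref{eq:twisted}), evaluated at $\xi=\zeta/(\lambda\rho)$. The region $|\zeta|\leq\varepsilon\lambda\rho$ contributes $O(\lambda^{-2\beta})$. On its complement we have $|\zeta|\geq\varepsilon\lambda^{1-\beta/n}$, and since $\beta<n$, the contribution decays faster than any power of $\lambda$. This proves the claim.

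The low frequency piece of $\mu_\rho$ is bounded in terms of the total mass. The Littlewood--Paley description of H\"older spaces \cite[Chapter VI, \S5.3]{Stein} now shows that the measures $\mu_\rho$ have densities which are uniformly bounded in $C^{2(\beta-r)}$. If the support of $\chi_\rho$ misses $Z$, then $h_\rho$ vanishes near $0$. Its Taylor polynomial at $0$ is then zero, and the last assertion is Taylor's formula.
\end{proof}

\section{Main results}

\subsection{The $\delta$-invariant of a complete intersection curve}
For a reduced curve germ $C$ with local ring $B$ and normalization $\widetilde B$, we write $\delta(C)$ for the length of $\widetilde B/B$. We identify each branch with its order function $v$. When $C$ is a complete intersection, it is Gorenstein, so the conductor $\mathfrak c$ satisfies $\sum_vv(\mathfrak c)=2\delta(C)$.

The next result extends the inequality $2\delta\geq m(m-1)$ for a plane curve of multiplicity $m$.

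\begin{proposition}\label{prop:curve}
Let $g_1,\ldots,g_c\in R=\CC[[x_0,\ldots,x_c]]$ define a reduced curve $C$. Let $e_i$ be the multiplicity of $R/(g_1,\ldots,g_i)$, and put $d_i=e_i/e_{i-1}$. If $d_1\leq\cdots\leq d_c$, then
\[
2\delta(C)\geq e_c\sum_{i=1}^c(d_i-1).
\]
\end{proposition}

\begin{proof}
We may assume that $c\geq 1$. Let $\fm$ be the maximal ideal of $R$, and put $B=R/(g_1,\ldots,g_c)$ and $\delta=\delta(C)$.

\smallskip
\noindent\textbf{Step 1: reduction to positive characteristic.}
Choose general linear coordinates, and let $w\in R$ map to a generator of $\mathfrak c$ as an ideal of $\widetilde B$. Then the following hold:
\begin{itemize}
\item[(a)] The ideal $(g_1,\ldots,g_i,x_0,x_{i+1},\ldots,x_c)$ has colength $e_i$, for $0\leq i\leq c$.
\item[(b)] The ideal $wB$ has colength $2\delta$, and the maximal minors of the Jacobian matrix of $g_1,\ldots,g_c$ generate an ideal of finite colength in $B$.
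\item[(c)] There is $j_0$ such that $\fm^{j_0+1}B=x_0\fm^{j_0}B$.
\item[(d)] We have $w\fm^jB\subseteq x_0^jB$ for all $j\geq 0$.
\end{itemize}
For (d), note that $\fm\widetilde B=x_0\widetilde B$ and $w\widetilde B\subseteq B$.

Given (c), it is enough to know (d) for $j\leq j_0$. These properties are therefore determined by the colengths of finitely many ideals of finite colength in $R$. By Nakayama's lemma, an ideal has colength $l$ if and only if its sum with $\fm^{l+1}$ does. This is a rank condition on a matrix built from finitely many coefficients of the generators. Truncate the $g_i$ and $w$ at a high order. Take a finitely generated subring of $\CC$ that contains their coefficients and the inverses of the relevant nonzero minors, and reduce modulo a maximal ideal.

We obtain data satisfying (a)--(d), with the same numbers $e_i$ and $\delta$, over an algebraically closed field $\kappa$ of characteristic $p>0$. We keep the same notation for them. The ring $B$ is a one-dimensional complete intersection, and it is reduced by (b). The elements $x_0$ and $w$ are nonzerodivisors on $B$. Writing $m_v=v(x_0)$, we have
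\[
\sum_vm_v=e_c\qquad\text{and}\qquad\sum_vv(w)=2\delta.
\]

\smallskip
\noindent\textbf{Step 2: initial terms.}
The ring $R$ is finite and free over $\kappa[[x_0,g_1,\ldots,g_c]]$. The $\kappa[[x_0]]$-span $B'$ of a basis maps isomorphically onto $B$, and every $h\in R$ has a unique expansion
\[
h=\sum_{a\in\ZZ_{\geq 0}^c}h_ag^a,\qquad h_a\in B'.
\]
For $h\neq 0$, let $a(h)$ be the lexicographically smallest $a$ with $h_a\neq 0$, and let $\ini(h)\in B$ be the class of that coefficient. If $\ini(h)\ini(h')\neq 0$, then $a(hh')=a(h)+a(h')$ and $\ini(hh')=\ini(h)\ini(h')$. If $h\notin(g_1,\ldots,g_i)$, then $a(h)$ and $\ini(h)$ depend only on the class of $h$ modulo $(g_1,\ldots,g_i)$.

Fix a branch $v$ and put $\sigma_v=c+v(w)/m_v$. We claim that if $h\in\fm^N$ is nonzero and $v(\ini(h))<\infty$, then
\begin{equation}\label{eq:cube}
N-\frac{v(\ini(h))}{m_v}\leq\sigma_v\cdot\max_ia_i(h).
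\end{equation}

We first bound the left-hand side by $q\sigma_v$, where $q$ is any power of $p$ larger than every $a_i(h)$. Replacing $(h,N)$ by $(x_0h,N+1)$ changes neither the left-hand side nor $a(h)$. We may thus assume that $N=(j+c)q$ with $j\geq 0$. A monomial of this degree in $c+1$ variables is divisible by the $q$-th power of a monomial of degree $j$. Hence (d) gives
\[
w^qh\in(x_0^{jq},g_1^q,\ldots,g_c^q).
\]
Taking the coefficient of $g^{a(h)}$, we find that $w^q\ini(h)\in x_0^{jq}B$. Therefore $qv(w)+v(\ini(h))\geq(N-cq)m_v$, which is the required bound.

Now fix a real number $A>\max_ia_i(h)$, and apply this bound to $h^M\in\fm^{MN}$, with $M=\lfloor q/A\rfloor$. Dividing by $M$ and letting $q\to\infty$, we see that the left-hand side of (\ref{eq:cube}) is at most $A\sigma_v$. This proves the claim.

\smallskip
\noindent\textbf{Step 3: a separating hyperplane.}
As $(h,N)$ runs over the pairs in the claim, the vectors $\big(a(h),N-v(\ini(h))/m_v\big)$ form a semigroup in $\mathbf R^c\times\mathbf R$. The closure of the union of the rays through these vectors is thus a convex cone. By (\ref{eq:cube}), it does not meet the open convex cone
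\[
\{(a,\tau)\mid\tau>\sigma_va_i\text{ for all }i\}.
\]
A linear form separating the two cones is a nonzero nonnegative combination of the forms $\tau-\sigma_va_i$. We obtain numbers $\theta_{v,1},\ldots,\theta_{v,c}\geq 0$, with sum $\sigma_v$, such that
\begin{equation}\label{eq:linear}
N\leq\frac{v(\ini(h))}{m_v}+\sum_{j=1}^c\theta_{v,j}\,a_j(h)
\end{equation}
for all such pairs $(h,N)$.

\smallskip
\noindent\textbf{Step 4: counting.}
Since $B$ contains its conductor, there is $b_0$ with the following property. For every branch $v$ and every integer $b\geq b_0$, some $y_{v,b}\in B'$ has order $b$ on $v$ and vanishes identically on the other branches. Fix $i$ with $0\leq i<c$, and consider the elements $y_{v,b}\,g^a$ with
\[
a_1=\cdots=a_i=0\qquad\text{and}\qquad\frac b{m_v}+\sum_{j>i}\theta_{v,j}\,a_j<N.
\]
They are linearly independent modulo $(g_1,\ldots,g_i)+\fm^N$. Indeed, suppose that a nontrivial combination is congruent modulo $(g_1,\ldots,g_i)$ to some $h\in\fm^N$. Take the smallest $a$ that occurs, then a branch $v$ that occurs with $a$, and then the smallest $b$ that occurs with $a$ and $v$. We get $a(h)=a$ and $v(\ini(h))=b$, contradicting (\ref{eq:linear}).

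In particular these elements are finite in number, and taking $i=0$ shows that every $\theta_{v,j}$ is positive. By (a), the ring $R/(g_1,\ldots,g_i)$ has dimension $c-i+1$ and multiplicity at most $e_i$. Counting lattice points as $N\to\infty$ therefore gives
\[
e_i\geq\sum_v\frac{m_v}{\theta_{v,i+1}\cdots\theta_{v,c}}\geq\frac{e_c}{\theta_{i+1}\cdots\theta_c},\qquad\text{where }\theta_j=\frac1{e_c}\sum_vm_v\theta_{v,j}.
\]
The second inequality holds because the reciprocal of a product of positive variables is a convex function. We have shown that $\theta_i\cdots\theta_c\geq d_i\cdots d_c$ for $1\leq i\leq c$. Put $d_0=0$. Since the $d_i$ are nondecreasing, the inequality $t-1\geq\log t$ and summation by parts give
\[
\sum_{i=1}^c(\theta_i-d_i)\geq\sum_{i=1}^cd_i\log\frac{\theta_i}{d_i}=\sum_{i=1}^c(d_i-d_{i-1})\log\frac{\theta_i\cdots\theta_c}{d_i\cdots d_c}\geq 0.
\]
Finally, $\sum_i\theta_i=e_c^{-1}\sum_vm_v\sigma_v=c+2\delta/e_c$, which completes the proof.
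\end{proof}

\subsection{Upper bound for the minimal exponent}
We return to $Z\subset X$ and the general equations $f_1,\ldots,f_r$. Fix $c$ with $0\leq c\leq r-1$, and let $Y$ be the germ of $V(f_1,\ldots,f_c)$ at $P$. It is Cohen--Macaulay and, by Bertini's theorem, smooth away from $Z$. In particular it is reduced.

Choose general linear coordinates $x=(u,z)\in\CC^{n-c}\times\CC^c$. The projection $u\colon Y\to\CC^{n-c}$ is finite of degree $e_c$, and $|z|\leq A_0|u|$ on $Y$ for some constant $A_0$. Put
\[
\Delta=\det(\partial f_i/\partial z_j)_{1\leq i,j\leq c},
\]
with $\Delta=1$ if $c=0$. Neither $\Delta$ nor $f_{c+1}$ vanishes on a component of $Y$, so the image of $Y\cap\{\Delta f_{c+1}=0\}$ lies in a hypersurface germ $D\subset\CC^{n-c}$. After a general linear change of the coordinates $u$, the $u_1$-axis is not in the tangent cone of $D$. Its preimage $L\subseteq\CC^n$ is a general linear subspace of dimension $c+1$.

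For small $\varepsilon_0>0$, the set
\[
\Omega=\{u\mid 0<|u_1|<\varepsilon_0,\ |u_i|<\varepsilon_0|u_1|\text{ for }i\geq 2\}
\]
does not meet $D$, so $Y$ is an unramified covering over $\Omega$. In the coordinates $u_1$ and $\sigma=(u_i/u_1)_{i\geq 2}$, the set $\Omega$ is the product of a punctured disc and a polydisc. Each connected component of the covering thus has coordinates $(t,\sigma)$, with $u_1$ a power of $t$.

The curve $C=Y\cap L$ is a reduced complete intersection, and these components correspond bijectively to its branches $v$. We denote them by $Y_v$. On $Y_v$, the functions $\Delta$ and $f_{c+1}$ are bounded and nowhere zero. They extend across $t=0$, and we can write
\begin{equation}\label{eq:sheet}
u_1=t^{v(u_1)},\qquad\Delta=t^{v(\Delta)}\cdot\text{unit},\qquad f_{c+1}=t^{v(f_{c+1})}\cdot\text{unit}.
\end{equation}

\begin{proposition}\label{prop:branch}
Let $0<\beta<\min\{\ta_P(Z),n\}$, with $2\beta\notin\ZZ$, and take $c=\min\{\lfloor\beta\rfloor,r-1\}$. Then every branch $v$ of $C$ satisfies
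\[
v(\Delta)+(\beta-c)\,v(f_{c+1})\leq(n-c)\,v(u_1).
\]
\end{proposition}

\begin{proof}
Let $\nu$ be the Gelfand--Leray measure $|dx/df_1\wedge\cdots\wedge df_c|^2$ on the smooth locus of $Y$. Over $\Omega$, it is $|\Delta|^{-2}$ times the pullback of Lebesgue measure. Choose a nonnegative $\chi\in C_c^\infty(\CC^n)$, supported where $u_1\neq 0$ and $|u_i|<\varepsilon_0|u_1|$ for $i\geq 2$, and equal to $1$ on the compact set
\[
\{\tfrac12\leq|u_1|\leq 1,\ |u_i|\leq\tfrac12\varepsilon_0|u_1|\text{ for }i\geq 2,\ |z|\leq A_0|u|\}.
\]
Since $Z$ lies over $D$, the support of $\chi_\rho$ misses $Z$ for small $\rho$. We claim that
\begin{equation}\label{eq:volume}
\int_{Y\cap\{|f_{c+1}|\leq\eta\}}\chi_\rho\,d\nu=O(\eta^{2(\beta-c)}),
\end{equation}
uniformly in $\eta>0$ and in small $\rho$.

Suppose first that $\beta<r$. Then $0<\beta-c<1$, and $\beta<\lct_P(X,Z)$ by (M4). Fix a log resolution $\pi\colon X'\to X$ of the ideal of $Z$ which is an isomorphism away from $Z$, and let $E$ be the divisor defined by the pullback of this ideal. Write $\operatorname{div}(f_i\circ\pi)=E+H_i$. The $H_i$ are general members of a basepoint-free linear system. Thus $Y'=H_1\cap\cdots\cap H_c$ is smooth, and $E+H_{c+1}$ restricts to a divisor on $Y'$ with simple normal crossing support. By adjunction, the pullback of $|f_{c+1}|^{-2(\beta-c)}\nu$ to $Y'$ has zeros and poles given by
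\[
\big(K_{X'/X}-\beta E-(\beta-c)H_{c+1}\big)\big|_{Y'}.
\]
Over a neighborhood of $P$, all the coefficients exceed $-1$. Hence $|f_{c+1}|^{-2(\beta-c)}$ is $\nu$-integrable near $P$, which implies (\ref{eq:volume}).

Suppose next that $\beta>r$, so that $c=r-1$. Let $\phi\colon\CC\to[0,1]$ be smooth, equal to $1$ on the disc of radius $\eta$, and supported in the disc of radius $2\eta$. With $h_\rho$ as in Proposition~\ref{prop:density}, we have
\[
\int_Y\chi_\rho\,\phi(f_r)\,d\nu=\int_\CC h_\rho(0,\ldots,0,t_r)\,\phi(t_r)\,dt_r.
\]
Indeed, both sides are the value at $0$ of the continuous density of the image of $\chi_\rho\phi(f_r)\,dx$ under $(f_1,\ldots,f_{r-1})$. For the left-hand side, we use that this map is a submersion along $Y\cap\operatorname{Supp}\chi_\rho$. By Proposition~\ref{prop:density}, the right-hand side is $O(\eta^{2(\beta-r)+2})$. This proves (\ref{eq:volume}) in both cases.

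Now consider the part of $Y_v$ where $\rho/2\leq|u_1|\leq\rho$ and $|\sigma_i|\leq\varepsilon_0/2$ for all $i$. On this set $\chi_\rho=1$. By (\ref{eq:sheet}), its $\nu$-measure is comparable to $\rho^{2(n-c)-2v(\Delta)/v(u_1)}$, and on it $|f_{c+1}|$ is comparable to $\rho^{v(f_{c+1})/v(u_1)}$. Applying (\ref{eq:volume}) and letting $\rho\to 0$ gives the assertion.
\end{proof}

We next express the orders along $C$ in terms of the $e_i$. The dualizing module of $C$ is generated by $du_1/\Delta$, and its product with the conductor is the module of regular $1$-forms on the normalization. Hence
\begin{equation}\label{eq:conductor}
v(\Delta)=v(\mathfrak c)+v(u_1)-1.
\end{equation}
Since $L$ is general, the scheme $V(f_1,\ldots,f_i)\cap L$ has multiplicity $e_i$ for $i\leq c+1$. Together with Proposition~\ref{prop:curve}, this gives
\begin{equation}\label{eq:sums}
\sum_vv(u_1)=e_c,\qquad\sum_vv(f_{c+1})=e_{c+1},\qquad\sum_vv(\mathfrak c)\geq e_c\sum_{i=1}^c(d_i-1).
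\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Psi$ be the continuous function on $[0,\infty)$ with $\Psi(0)=0$ that has slope $d_i$ on $[i-1,i]$ for $i\leq r$, and slope $d_r$ on $[r,\infty)$. It is convex, so
\[
\Psi(\beta)=\max_{1\leq i\leq r}\{d_1+\cdots+d_i+(\beta-i)d_i\}.
\]
We thus need to show that $\ta_P(Z)$ is finite and that $\Psi(\ta_P(Z))\leq n$.

Take $\beta$ and $c$ as in Proposition~\ref{prop:branch}. By (\ref{eq:conductor}) we have $v(\Delta)\geq v(\mathfrak c)$. We sum the inequality in that proposition over the branches, use (\ref{eq:sums}), and divide by $e_c$. This gives
\[
\sum_{i=1}^c(d_i-1)+(\beta-c)d_{c+1}\leq n-c,
\]
which says that $\Psi(\beta)\leq n$. By continuity, $\Psi(\min\{\ta_P(Z),n\})\leq n$. As $P$ is a singular point, we have $e_r>1$, hence $d_r>1$ and $\Psi(n)>n$. We conclude that $\ta_P(Z)<n$ and $\Psi(\ta_P(Z))\leq n$.
\end{proof}

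\subsection{Multiplicity bounds}

\begin{proof}[Proof of Corollary~\ref{cor:mult}]
Put $\alpha=\ta_P(Z)$, so that $\alpha\geq r$ by (\ref{eq:classes}). Theorem~\ref{thm:main} and the inequality between the arithmetic and geometric means give
\[
n\geq d_1+\cdots+d_r+(\alpha-r)d_r\geq\frac\alpha r(d_1+\cdots+d_r)\geq\alpha\cdot\mult_P(Z)^{1/r}.
\]
If equality holds, then every $d_i$ equals the integer $m=d_1$, and $\alpha=n/m$. In this case $f_1,\ldots,f_r$ have order $m$ and $\mult_P(Z)=m^r$. By \cite[Corollary 12.4]{Fulton}, applied on a general linear subspace of dimension $r$, their initial forms are a regular sequence, and hence define the tangent cone. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
If $Z$ is $k$-Du Bois at $P$, then the inequality $d_1+\cdots+d_r+kd_r\leq n$ follows from (\ref{eq:classes}) and Theorem~\ref{thm:main}.

If $Z$ is $k$-rational at $P$, then $r+k<\ta_P(Z)<n$. We can therefore apply Proposition~\ref{prop:branch} with $c=r-1$ and some $\beta>r+k$. The orders involved are integers and $v(f_r)>0$, so
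\[
v(\Delta)+(k+1)\,v(f_r)\leq(n-r+1)\,v(u_1)-1.
\]
By (\ref{eq:conductor}), this is the same as
\[
v(\mathfrak c)+(k+1)\,v(f_r)\leq(n-r)\,v(u_1).
\]
Summing over the branches and using (\ref{eq:sums}), we get $\sum_{i<r}(d_i-1)+(k+1)d_r\leq n-r$. Equivalently, $d_1+\cdots+d_r+kd_r\leq n-1$.

The two remaining assertions do not depend on the embedding of $Z$. We may thus replace $X$ by a smooth subvariety whose dimension is the embedding dimension of $Z$ at $P$. Then $d_i\geq 2$, and hence $d_i\leq 2^{d_i-1}$, for every $i$. It follows that
\[
\log_2\mult_P(Z)\leq\sum_{i=1}^r(d_i-1)\leq(d_1+\cdots+d_r+kd_r)-r-2k.
\]
The right-hand side is at most $\dim Z-2k$ in the first case, and at most $\dim Z-2k-1$ in the second.
\end{proof}

\begin{remark}
Theorem~\ref{thm:higher} determines the largest multiplicity in each class for a given dimension. When the embedding dimension $n$ is also fixed, it gives the bounds $\big(n/(r+k)\big)^r$ and $\big((n-1)/(r+k)\big)^r$, respectively. Each is attained by a cone when the fraction is an integer $\geq 2$. We do not determine the exact maximum for the other values of $n$.
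\end{remark}

\end{document}
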